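\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\title{Binary Belief Propagation Dynamics:\\
Universality, Chaos, and the Convergence Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belief propagation (BP) on a finite Ising model has finitely many fixed
points, and they are the critical points of one function. We show that the
iteration is nevertheless dynamically universal. Take any damping factor and
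any smooth embedding of a ball into its interior, in any dimension. There is
an Ising model with exactly one fixed point on which BP, from almost every
initial message vector, approaches an invariant ball and there iterates an
arbitrarily good $C^r$ approximation of the embedding. This property is open
in the couplings and fields, and whole families of maps are obtained by
varying the fields alone. Hence BP can be chaotic from almost every start,
and it can have infinitely many attracting cycles. We also prescribe jets at
a fixed point while controlling every orbit. It follows that, on one graph
with fixed couplings, the set of fields at which BP converges from every
start is undecidable and is not definable in any o-minimal structure.
\end{abstract}

\section{Introduction and main results}

One can ask where the fixed points of BP are, whether the iteration reaches
one, and what it does if it does not. For binary pairwise models the first
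question has tame answers. The fixed points are the critical points of the
Bethe free energy \cite{yfw}. Watanabe \cite{wat} proved that they are finite
in number at every parameter, and that the families obtained by moving the
fields, although semialgebraic, can have any genus. His results concern the
fixed points and leave the iteration aside. For the second question there are
sufficient conditions: a single cycle \cite{weiss}, uniqueness on the
computation tree \cite{tj}, contraction \cite{ifw,mk}, and ferromagnets with
fields of one sign \cite{koehler}. Evidence on the third includes the
oscillations observed in \cite{mwj} and the chaos seen numerically in
iterative decoders \cite{kocarev}.

There are reasons to expect simple dynamics on Ising models. Stable fixed
points are local minima of a potential \cite{heskes}. Every edge has the same
coupling in both directions, so the model has no one-way wires. Damping often
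removes oscillations. We prove that these features do not restrict the
attractors of BP, even when the potential has only one critical point.

An Ising model is a finite simple graph with finite couplings $J_e$ and fields
$h_i$. Put $t_e=\tanh J_e$. We represent a normalized message by its mean
$\tau_{i\to j}\in(-1,1)$, so the uniform messages are $\tau=0$. Parallel BP
with damping factor $0<\gamma\le1$ is the map
\begin{equation}\label{eq:bp}
 T_\gamma=(1-\gamma)I+\gamma T,\qquad
 T(\tau)_{i\to j}=t_{ij}\tanh\Bigl(h_i+\sum_{k\in\partial i\setminus j}
 \atanh\tau_{k\to i}\Bigr).
\end{equation}
The undamped algorithm is $\gamma=1$. Write $\DD^d$ for the closed unit ball.

\begin{maintheorem}[Universality]\label{thm:A}
Let $0<\gamma\le1$, $r\ge2$, $\eps>0$, and let
$f\colon\DD^d\to\operatorname{int}\DD^d$ be a smooth embedding. There are an
Ising model, an integer $P$, and finitely many $C^r$ embeddings $\iota_i$ of
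$\DD^d$ in message space with the following properties.
\begin{enumerate}
\item $T_\gamma^P\circ\iota_i=\iota_i\circ f_i$, where $\|f_i-f\|_{C^r}<\eps$.
\item There are open sets $U_i\supset\iota_if_i(\DD^d)$ with
$T_\gamma^PU_i\subset U_i$ and $C^1$ submersions $\pi_i\colon U_i\to\DD^d$
such that, on $U_i$,
\[
 \pi_iT_\gamma^P=f_i\pi_i,\qquad
 |T_\gamma^{nP}\tau-\iota_if_i^n\pi_i(\tau)|=O(2^{-n}).
\]
\item The orbit of Lebesgue almost every message vector enters some $U_i$.
So does the orbit of the uniform messages.
\item BP has exactly one fixed point.
\end{enumerate}
These conclusions hold on an open set of couplings and fields. If $f$ depends
smoothly on a parameter $a$ in a cube, the graph and couplings can be chosen
independent of $a$, with $\tanh h_i$ polynomial in $a$ and the $C^r$ estimate
valid jointly in $(a,x)$.
\end{maintheorem}

Thus the prescribed dynamics is what almost every run sees, and it survives
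rounding of the weights. Phenomena that persist under perturbation of maps, or
of families of maps, pass to BP. We record two of them.

\begin{maintheorem}[Chaos and coexistence]\label{thm:B}
Fix $0<\gamma\le1$.
\begin{enumerate}
\item There are a graph and an open set of couplings and fields for which BP
has exactly one fixed point, and the empirical distribution of almost every
orbit converges to one of finitely many invariant measures, each of positive
entropy.
\item There are a graph with fixed couplings and an arc of fields such that,
on a residual subset of the arc, BP has exactly one fixed point and infinitely
many attracting periodic orbits.
\end{enumerate}
\end{maintheorem}

The second part shows that the finiteness theorem of \cite{wat} has no
analogue for attractors. We know of no earlier proof of chaos for BP on an
Ising model.

The models of Theorem~\ref{thm:A} almost never converge. The third result
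concerns the property that the criteria of \cite{tj,ifw,mk} certify, namely
convergence from all initial messages. It requires exact control of the
dynamics near the fixed point.

\begin{maintheorem}[The convergence region]\label{thm:C}
Let $\gamma\in(0,1]$ be rational and let $\mathcal S$ be a recursively
enumerable set of positive integers. There are a graph with rational $t_e$ and
a $\Q$-semialgebraic map $\nu\mapsto(\tanh h_i(\nu))_i$ on $[0,1]$ as follows.
For each $n\ge1$, the model with fields $h(1/n)$ has exactly one fixed point
$\tau^*$.
\begin{enumerate}
\item If $n\notin\mathcal S$, then $\tau^*$ is asymptotically stable and BP
converges to it from every message vector.
\item If $n\in\mathcal S$, then $\tau^*$ is Lyapunov unstable, and BP fails to
converge from every vector in a neighborhood of the uniform messages.
\end{enumerate}
\end{maintheorem}

The numbers $\tanh h_i(1/n)$ are algebraic and computable from $n$. Take
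$\mathcal S$ nonrecursive. Then on one graph no algorithm decides convergence
from all messages, convergence from uniform messages, or stability. Moreover,
the convergence region meets a semialgebraic curve in infinitely many
components, so it is not definable in any o-minimal expansion of the real
field. No refinement of the spectral conditions in \cite{mk} can therefore be
both necessary and sufficient.

Several ingredients have precedents. Realization of arbitrary dynamics in
structured systems goes back to Smale \cite{smale}, and realization of jets to
work such as \cite{polacik,fm}. Hiding a map in a gradient by a multiplier is
the cotangent lift used in \cite{tao}. Clocks give a direction to symmetric
circuits in \cite{goto,orponen}. Detecting integers by sines is due to
Richardson \cite{richardson}. Korda \cite{korda} and Shevchenko, Liu, and Liu
\cite{sll} recently proved that stability of polynomial vector fields is
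undecidable. We control only a finite jet of BP, so we need a dichotomy that
survives higher-order terms, and we prove one directly.

Section~\ref{sec:lines} shows that Ising models approximate delay lines with a
gradient reflection. Section~\ref{sec:clock} cancels the backward signal in
these lines by separating it in time, and proves Theorems~\ref{thm:A}
and~\ref{thm:B}. Section~\ref{sec:jets} cancels it by separating it in
frequency. Section~\ref{sec:region} proves Theorem~\ref{thm:C}.

\section{BP equations and delay lines}\label{sec:lines}

Let $p=(p_1,\dots,p_L)$ and $s=(s_1,\dots,s_L)$ have entries in $\R^m$. A
\emph{potential} is a smooth function $H(p)$ whose gradient is bounded together
with all its derivatives. Its \emph{delay line} is the map $F_H$ on $z=(p,s)$
given by
\begin{equation}\label{eq:line}
 p_l'=p_{l-1},\qquad s_l'=s_{l+1}+\partial_lH(p),\qquad
 p_0:=s_1,\quad s_{L+1}:=0 .
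\end{equation}
After $L$ steps the signal $u(t)=s_1(t)$ satisfies
\begin{equation}\label{eq:signal}
 p_l(t)=u(t-l),\qquad u(t)=\sum_l\partial_lH(p(t-l)).
\end{equation}
The same delay $l$ occurs in reading and in writing. This reflects the symmetry
of the couplings. A \emph{complete orbit} is an orbit indexed by $\mathbb Z$
that lies in a compact subset of the domain. Put $\theta=1-\gamma/2$.

\begin{proposition}[Approximation of delay lines]\label{prop:approx}
Let $H_a$ be a smooth family of potentials over a cube, with uniform bounds,
and let $z^0=(0,s^0)$. For every large $B$, every $r$, and every $\eps>0$,
there is an Ising model with rational $t_e$ and $\tanh h_i\in\Q[a]$ as follows.
Its message space has affine coordinates $(z,y)$, with $y$ in a normed space
$E$, in which the uniform messages are $(z^0,0)$, and:
\begin{enumerate}
\item[(i)] On $\{|z|\le B,\ |y|\le1\}$, the map $T_\gamma$ is $\eps$-close in
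$C^r$, jointly with $a$, to $(F_{H_a}(z),Ay)$. Here $A$ is linear and
$\|A\|\le\theta$.
\item[(ii)] The set $\{|z|\le B-1,\ |y|\le\eps\}$ contains a tail of every
orbit and the whole of every complete orbit.
\item[(iii)] Preimages of null sets under $T_\gamma$ are null.
\end{enumerate}
\end{proposition}

The space $E$ depends on $\eps$. Our perturbation arguments rest on contraction
estimates and the implicit function theorem, with constants that depend on
$\theta$ but not on $E$ or $A$.

We prove the proposition first with $F_H$ replaced by the damped line
$(1-\gamma)I+\gamma F_H$, and then remove the damping. Both steps obtain
coordinates in the same way. Put $\theta_1=1-3\gamma/4$. Suppose that a map $S$
of a vector space comes with an affine function $z$, a norm $\|\cdot\|$, and a
right inverse $\sigma$ of the linear part of $z$, such that:
\begin{itemize}
\item $\|\sigma\|=o(1)$;
\item $z\circ S-F\circ z=o(1)$, where $F$ is the target map;
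\item $S-S_{\rm lin}=o(1)$ in $\|\cdot\|$, where $S_{\rm lin}$ is linear and
$\|S_{\rm lin}\|\le\theta_1$.
\end{itemize}
The last two estimates are in $C^r$ on $\{|z|\le B,\|v\|\le2\}$, with increments
measured by the larger of their $z$-size and their norm. Put
$y(v)=v-\sigma(z(v)-z(0))$, with values in the kernel $E$ of the linear part of
$z$. Then $y\circ S=S_{\rm lin}y+o(1)$. This gives (i), with $A$ the
$y$-derivative of $y\circ S$ at a point.

\subsection{The graph}

Fix a small rational $\lambda>0$. We claim that on $|p|\le2/\lambda$ the
functions $\partial_lH_a(p)-(s^0_l-s^0_{l+1})$ are approximated in $C^r$,
jointly with $a$, by the components of
\begin{equation}\label{eq:ridge}
 \lambda^{-1}\sum_k\kappa_kw_k\tanh\bigl(h_k(a)+\lambda w_k\cdot p\bigr)-Cp,
\end{equation}
where $\kappa_k>0$, $C>0$, and $0\ne w_k\in\Q^{mL}$ are rational and independent
of $a$.

The functions to be approximated form a gradient. Approximate its primitive by
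a polynomial in $(a,p)$, and write this as a finite sum of terms
$\phi_a(b\cdot p)$ with rational vectors $b$. For large $C$, the form $C|p|^2/2$
is a sum of large multiples of the $(b\cdot p)^2$ and positive multiples of
other rational squares. After adding it we may assume that $\phi_a''>0$ on the
relevant intervals. Near such an interval,
\[
 \phi_a'(v)=M\int\operatorname{sgn}(v-\xi)\,\varrho_a(\xi)\,d\xi ,
\]
where $M$ is a large integer and $\varrho_a$ is a smooth positive probability
density on a larger interval, smooth in $a$. Replace $\operatorname{sgn}$ by
$\tanh(\Lambda\,\cdot)$ with $\Lambda$ a large integer. Then replace the
integral by the average over $n$ equally spaced quantiles of $\varrho_a$. Both
replacements converge in $C^r$. The resulting terms have the form
\eqref{eq:ridge}, with $w_k=\Lambda b/\lambda$ and
$\kappa_k=M\lambda^2/(n\Lambda)$. Finally approximate $\tanh h_k(a)$ by rational
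polynomials. This proves the claim.

Let $N$ be large. Take \emph{hub} classes $V_1,\dots,V_m$ of $N$ vertices each.
On $V_j$, let $\tanh h$ be rational and within $1/N$ of
$\tanh(\lambda s^0_{j,1})$. For each $k$ take a \emph{hidden} class of
$\kappa_kN$ vertices with field $h_k(a)$. For each pair $(j,l)$ add the
following paths, which are said to have \emph{depth} $l$.
\begin{itemize}
\item If $w_{k,j,l}\ne0$, join every vertex of $V_j$ to every vertex of class
$k$ by a path of length $l$ and weight $w_{k,j,l}$.
\item Join every two vertices of $V_j$ by a path of length $2l$ and weight $-C$.
\end{itemize}
Inner vertices of paths are new and have field zero. A path $\alpha$ of weight
$w_\alpha$ has $t_e=N^{-1/|\alpha|}$ on every edge, multiplied by $w_\alpha$ on
one edge. Choose $N$ so that these numbers are rational and the class sizes are
integers.

For an oriented path $\alpha$, let $q_{\alpha,i}$ be the message on its $i$th
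edge divided by the product of its first $i$ parameters $t_e$. Then $T$ acts by
$q_{\alpha,i}'=q_{\alpha,i-1}$. Here $q_{\alpha,0}\in(-1,1)$ is the cavity
magnetization at the initial vertex $v$ of $\alpha$, so
\begin{equation}\label{eq:cavity}
 q_{\alpha,0}=\tanh\Bigl(h_v+\frac1N\sum_{\beta\text{ ending at }v}
 w_\beta q_{\beta,|\beta|}\Bigr)+O(1/N).
\end{equation}
The remainder comes from the omitted reverse path and the curvature of
$\atanh$. It is $O(1/N)$ with all derivatives, in the supremum norm, on bounded
sets of $q$. Such sets lie in the domain of $T$ when $N$ is large.

Let $\lambda p_{j,l}$ be the average of $q_{\alpha,l}$ over the paths of length
$2L$ from $V_j$ to itself. Put
\[
 s_{j,l}=s^0_{j,l}+\frac1{\lambda N^2}\sum_\alpha w_\alpha q_{\alpha,|\alpha|+1-l},
\]
summed over oriented paths of depth at least $l$ that end in $V_j$. Let $d_i$ be
the largest difference $|q_{\alpha,i}-q_{\beta,i}|$ between paths with the same
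initial vertex.

The argument of $\tanh$ in \eqref{eq:cavity} is $\lambda s_{j,1}$ at a vertex of
$V_j$, and $h_k+\lambda w_k\cdot p$ at a vertex of class $k$. The error is
$O(1/N)$ plus a linear form in these differences, whose norm is bounded
independently of $N$. Indeed, two vertices of one class receive paths from the
same initial vertices, apart from the paths joining them to each other. With
errors of the same kind, $T$ therefore gives
\[
 p_{j,1}'=\lambda^{-1}\tanh(\lambda s_{j,1}),\qquad p_l'=p_{l-1}\quad(l\ge2),
\]
and $s_l'$ equals $s_{l+1}+s_l^0-s_{l+1}^0$ plus the $l$th component of
\eqref{eq:ridge}. In the last formula, the hidden paths of depth $l$ give the
sum over $k$, and the paths of length $2l$ give $-Cp_l$. For small $\lambda$
these equations are close to \eqref{eq:line}.

Now take $\mu$ small, then $N$ large, and use the norm
\[
 \|q\|=\max_i\max\bigl(\mu^{i-2L-1}d_i,\ \mu^i\max_\alpha|q_{\alpha,i}|\bigr).
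\]
The shift along paths has norm at most $\mu$, so its damped version has norm at
most $\theta_1$. The rest of $T$ enters at $i=1$, where it has size
$O(\mu)+O_\mu(1/N)$ by \eqref{eq:cavity}. The differences change $z$ by
$O(\mu)$.

To define $\sigma$, let all paths leaving $V_j$ carry one value $Q_{j,i}$ at
position $i$, and let paths leaving hidden vertices carry zero. Then every $d_i$
vanishes. The vector $(p,s-s^0)$ is a triangular function of $Q$, with inverse
bounded uniformly in $N$: the entry $p_{j,l}$ determines $Q_{j,l}$, and
$s_{j,l}$ determines $Q_{j,2L+1-l}$. Thus $\|\sigma\|=O(\mu)$, and (i) holds for
the damped line.

Along every orbit, $\limsup|q_{\alpha,i}|\le1$ and $\limsup d_i=O(1/N)$. Hence
eventually $\|q\|=O(\mu)$ and $|p|\le2/\lambda$, so the approximation
\eqref{eq:ridge} applies. Then $s$ obeys a stable linear recursion with forcing
at most $\sup|\nabla H|+1$. This bounds $s$, and then $p$, independently of
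$\lambda$. On a complete orbit the same bounds hold at all times. This proves
(ii).

For (iii), it suffices that the analytic function $\det DT_\gamma$ is not
identically zero. Up to invertible diagonal factors, $DT$ is the nonbacktracking
matrix, which is invertible because all degrees are at least two. This settles
$\gamma=1$. If all messages are equal and tend to $1$, then $DT$ tends to the
nilpotent shift along paths. This settles $\gamma<1$.

\subsection{Removing the damping}

Let $\gamma<1$ and suppress the hub index. The damped line with $n$ taps is
\[
 \hat p'=\hat A\hat p+\gamma\hat s_1e_1,\qquad
 \hat s'=\hat A^\top\hat s+\gamma\nabla\hat H(\hat p),
\]
where $\hat A$ is $(1-\gamma)I$ plus $\gamma$ times the shift. Write $\D$ for the
unit delay. Then $\hat p_k=\Delta^ku$, where $u=\hat s_1$ and
$\Delta=\gamma\D/(1-(1-\gamma)\D)$.

This M\"obius function maps the disc $|\D|\le1/\theta_1$ onto a disc with real
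center. Taylor expansion of its inverse gives a real polynomial $\phi$, with
$\phi(0)=0$, such that $\phi(\Delta)$ is uniformly close to $\D$. Let
$c_l\in\R^n$ be the coefficient vector of $\phi^l$ for $1\le l\le L$, and put
$c_0=0$. The coefficient of $\D^i$ in $\phi(\Delta)^l$ is
$g_l(i)=\gamma c_l\cdot\hat A^{i-1}e_1$. By Cauchy's estimate we can arrange that
\[
 g_l(i)=\delta_{li}+O(\mu^2\theta_1^i)
\]
for any given $\mu>0$. Put $p_l=c_l\cdot\hat p$ and $\hat H(\hat p)=H(p)$. For
$i\ge1$ define
\[
 s_i=e_1\cdot(\hat A^\top)^{i-1}\hat s,\qquad
 \rho_{l,i}=c_l\cdot\hat A^i\hat p-c_{l-1}\cdot\hat A^{i-1}\hat p .
\]
With $p_0=0$ and $g_0=0$ in this display, these quantities satisfy
\begin{gather*}
 s_i'=s_{i+1}+\sum_lg_l(i)\partial_lH(p),\qquad
 p_l'=p_{l-1}+\rho_{l,1}+g_l(1)s_1,\\
 \rho_{l,i}'=\rho_{l,i+1}+\bigl(g_l(i+1)-g_{l-1}(i)\bigr)s_1 .
\end{gather*}
Take $z=(p_l,s_l)_{l\le L}$. As norm take the largest of
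\[
 \mu^{-1}\sup_{i>L}\theta_1^{-i}|s_i|,\qquad
 \mu^{-1}\sup_{l,i}\theta_1^{-i}|\rho_{l,i}|,\qquad \mu'|\hat p|,
\]
where $\mu'$ is sufficiently small and $\hat A$ has norm at most $\theta_1$ for
$|\hat p|$. The linear map $\hat A\oplus\hat A^\top$ shifts the sequences, so it
has norm at most $\theta_1$. The recursions give the other two estimates of the
coordinate criterion, with error $O(\mu)$ and target $F_H$.

The vectors $\hat p=\gamma\hat A^{i-1}e_1$ and $\hat s=\gamma c_i$, for $i\le L$,
have norm $O(\mu)$. Their $z$-values are $O(\mu^2)$-close to the standard basis.
They therefore define $\sigma$, and $\sigma(z^0)$ has $\hat p=0$. The recursions
hold globally and $\nabla H$ is bounded, so sufficiently accurate bounded
pseudo-orbits satisfy (ii). Apply the preceding subsection to $\hat H$ and
$\sigma(z^0)$, with sufficiently small error, and combine the two
$y$-coordinates. This proves Proposition~\ref{prop:approx}.

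\section{Realizing arbitrary dynamics}\label{sec:clock}

A term $\langle p_l,f(p_{l'})\rangle$ in the potential writes the value of $f$
into the signal. It also writes a backward signal proportional to $p_l$. We
switch such terms on only at moments when $p_l=0$.

\subsection{A persistence lemma}

\begin{lemma}\label{lem:persist}
Let $f$ be a diffeomorphism of $\R^k$ such that all derivatives of $f^{\pm1}$ of
positive order are bounded, and let $r\ge2$. There is $\theta_0>0$ as follows.
Let $W$ be a finite-dimensional normed space and let $\|A\|\le\theta_0$. Suppose
that $S$ is sufficiently $C^{r+1}$-close to $(x,w)\mapsto(f(x),Aw)$ on
$\R^k\times\{|w|\le1\}$. Then $S$ has an invariant $C^r$ graph
$\iota(x)=(x,\omega(x))$, with $S\iota=\iota\tilde f$ and with $\omega$ and
$\tilde f-f$ arbitrarily $C^r$-small. There is a map $\pi$, arbitrarily
$C^1$-close to the projection, with $\pi S=\tilde f\pi$ and
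$|S^nv-\iota\tilde f^n\pi(v)|=O(2^{-n})$. The required closeness does not depend
on $W$.
\end{lemma}

\begin{proof}
On $1$-Lipschitz graphs, the base map is a Lipschitz-small perturbation of $f$,
so it is invertible. The graph transform is a contraction. If
$\theta_0\max(1,\|Df^{-1}\|)^r<1$, the fiber contraction theorem applied to
$r$-jets makes its fixed point $C^r$ and $C^r$-small. This is the $C^r$ section
argument of \cite{hps}, and it uses only operator norms.

Let $(x_n,w_n)=S^nv$, with $w$ now measured from the graph. By the chain rule,
$w_n$ has $C^1$ norm $O((C\theta_0)^n)$ as a function of $v$. The first two
derivatives of $\tilde f^{-n}$ are at most $C^n$. Here $C$ depends only on $f$.
Since $x_{n+1}-\tilde f(x_n)$ is small and vanishes when $w_n=0$, successive
terms of $\tilde f^{-n}(x_n)$ differ by $o(1)(C'\theta_0)^n$ in $C^1$. For small
$\theta_0$ their limit $\pi$ has the stated properties.
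\end{proof}

By the disc theorem, extend the embedding $f$ of Theorem~\ref{thm:A} to a
diffeomorphism of $\R^d$ that is linear outside a compact set. Choose a power of
two $\ell\ge4$ such that $P=4\ell$ satisfies $\theta^P\le\theta_0$. We use a
delay line with $L=P$ and signal $(c,u)\in\R\times\R^d$. Write $c_l$ and $p_l$
for the taps of the two parts.

\subsection{A clock and two gates}

Choose a smooth odd nondecreasing function $\psi=\Psi'$ with $\psi'(0)>1$,
$\psi(v)>v$ on $(0,1)$, and $\psi(v)=1$ for $v\ge1/2$. By \eqref{eq:signal}, the
potential $-\Psi(c_\ell)$ gives
\begin{equation}\label{eq:clock}
 c(t)=-\psi(c(t-2\ell)).
\end{equation}
Its periodic windows $(c_1,\dots,c_{2\ell})$ are the points of
$\{0,\pm1\}^{2\ell}$. Call a window \emph{full} if it has no zero entry. Every
full window has least period $P$. Indeed, each nontrivial subgroup of
$\mathbb Z/P$ contains $2\ell$, which acts by $-1$. Choose a phase zero on each
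cycle of full windows. For $i=1,4$, let $g_i(c)$ be a compactly supported smooth
function that equals $1$ near the full windows of phase $i$ and vanishes near
all other periodic windows.

Let $\chi\colon\R^d\to\R^d$ be smooth, compactly supported, and equal to the
identity near $\DD^d$. Let $\Phi$ equal $f$ near $\DD^d$, have bounded
derivatives, and take values in a compact subset of an open ball $\DD'$ of
radius less than one. For a small $\kappa>0$ put
\[
 H=-\Psi(c_\ell)+\kappa^2\Bigl[
 g_1(c)\bigl\langle\chi(p_2/\kappa),\Phi(p_1/\kappa)\bigr\rangle+
 g_4(c)\bigl\langle\chi(p_{P-4}/\kappa),\chi(p_1/\kappa)\bigr\rangle\Bigr].
\]
From now on measure $u$ in units of $\kappa$. The bracket perturbs
\eqref{eq:clock} by $O(\kappa^2)$, and not at all near periodic windows.

Suppose that the clock stays near a cycle of full windows, and measure time by
its phase. The gates open at times $1$ and $4$ modulo $P$. By \eqref{eq:signal},
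\begin{equation}\label{eq:slots}
\begin{aligned}
 u(3)&=D\chi(u(-1))^\top\Phi(u(0)),& u(2)&=D\Phi(u(0))^\top\chi(u(-1)),\\
 u(P)&=D\chi(u(8-P))^\top\chi(u(3)),& u(5)&=D\chi(u(3))^\top\chi(u(8-P)).
\end{aligned}
\end{equation}
Nothing is written at residues outside $\{0,2,3,5\}$. As $P\ge16$, the residues
$-1$ and $8$ are unused. The backward signals $u(2)$ and $u(5)$ therefore vanish,
and $u(P)=u(3)=\Phi(u(0))$.

Consider the state at phase zero and put $x=u(0)$. There is an $F_H^P$-invariant
graph over $x\in\DD^d$. On it the clock is periodic, the data entries $s_l$
vanish for $l\ge2$, and the only nonzero data taps are $p_P=f^{-1}(x)$ and
$p_{P-3}=x$. Divide the deviations from this graph into three groups:
\begin{itemize}
\item $w^1$ consists of all $s$-coordinates other than $x$;
\item $w^2$ consists of the clock taps and the data taps at unused residues;
\item $w^3$ consists of the other four data taps.
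\end{itemize}
The coordinates $w^1$ are added to the signal during one period and are then
gone. The only old data taps read in \eqref{eq:slots} belong to $w^2$. Hence,
near the graph, $F_H^P$ has the triangular form
\[
 x'=f(x)+O(w^1),\qquad (w^1)'=0,\qquad (w^2)'=O(w^1),\qquad (w^3)'=O(w^1,w^2).
\]
Measure $w^1,w^2,w^3$ in units $\mu^3,\mu^2,\mu$. On the unit ball, this map is
then $O(\mu)$-close in $C^{r+1}$ to $(f(x),0)$.

\subsection{Proof of Theorem~\ref{thm:A}}

Fix $\kappa$ and $\mu$ small. Let $s^0$ have its first $2\ell$ clock entries
equal to $1$ and all other entries zero. Apply Proposition~\ref{prop:approx},
with order $r+1$ and with an error $\eps_1$ that is small relative to these
choices.

Near each graph, $T_\gamma^P$ is close to $(x,w,y)\mapsto(f(x),0,A^Py)$. Cut off
the difference for $x$ outside a neighborhood of $\DD^d$, and apply
Lemma~\ref{lem:persist}. The region $x\in\DD^d$ is forward invariant, so the
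cutoff does not affect it. Let $U_i$ be given by $x\in\DD'$ and $|(w,y)|<1$.
This proves parts 1 and 2.

By Proposition~\ref{prop:approx}(ii), every BP orbit eventually satisfies
\eqref{eq:clock} with error $O(\kappa^2+\eps_1)$. Each of the $2\ell$ sequences
$(-1)^nc(t+2\ell n)$ is then a pseudo-orbit of $\psi$. It either stays near $0$
or eventually stays near one of $\pm1$. Thus the clock eventually follows one
periodic cycle, and there the error is $O(\eps_1)$. If the cycle is full,
\eqref{eq:slots} holds with error $O_\kappa(\eps_1)$, and the orbit enters some
$U_i$. This happens for the uniform messages, because the orbit of $z^0$ reaches
an invariant graph in finite time.

Otherwise both gates stay closed and the data signal is small. The orbit then
stays near a periodic point of $(F_H,A)$. At that point the eigenvalues of
$DF_H^P$ are $0$ and $\psi'(0)^2>1$, and the latter occurs. The point is
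hyperbolic and persists. Orbits staying near it lie on its local stable
manifold, which has positive codimension. There are finitely many such points,
so Proposition~\ref{prop:approx}(iii) gives part 3.

A constant orbit must follow the zero window, by the sign in \eqref{eq:clock}.
Near the corresponding hyperbolic fixed point there is exactly one fixed point
of $T_\gamma$. This proves part 4.

Once the graph is fixed, properties (i)--(iii) persist under small changes of
couplings and fields, with slightly larger constants. For (ii), note that all
orbits enter a compact forward-invariant box, a fixed iterate of which is close
to the union of the complete orbits. For a family $f_a$, carry out the extension
and the choice of $\Phi$ smoothly in $a$ over a slightly larger cube. Then treat
$a$ as a base variable that the map does not move in Lemma~\ref{lem:persist}.
\qed

\subsection{Proof of Theorem~\ref{thm:B}}

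Plykin's construction \cite{plykin} gives an embedding of $\DD^2$ in its interior
with a nontrivial transitive hyperbolic attractor. It attracts all points except
finitely many repelling periodic points, and this structure persists under
$C^1$-small perturbation. For a $C^2$ map, almost every point in the basin of
such an attractor is generic for its SRB measure, which has positive entropy
\cite{bowen}. Apply Theorem~\ref{thm:A}. The submersions $\pi_i$ and the map
$T_\gamma$ pull null sets back to null sets. So almost every BP orbit is generic
for the average of the first $P$ images of one of these SRB measures. This proves
part 1.

For part 2 take a one-parameter family of embeddings of $\DD^2$ that generically
unfolds a quadratic homoclinic tangency of an area-contracting saddle. This
condition is open among $C^3$ families. By Newhouse's theorem in the form of
Robinson \cite{robinson}, every such family has a parameter interval with a
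residual subset on which there are infinitely many periodic sinks. Apply the
family version of Theorem~\ref{thm:A} with $r=3$. Each sink of $f_i$ gives an
attracting periodic orbit of BP. \qed

\section{Prescribing a jet at the fixed point}\label{sec:jets}

A running clock prevents convergence, so Theorem~\ref{thm:C} needs another
construction. Put $P=4m+2$, $\zeta_j=e^{2\pi ij/P}$, and
$R=\operatorname{diag}(\zeta_1,\dots,\zeta_m)$. A real polynomial map of $\C^m$
is \emph{equivariant} if it commutes with $R$. The \emph{equivariant part} of
$\phi$ is the average of $R^{-t}\phi(R^tx)$ over $t$ modulo $P$. For odd $K\ge3$,
let $\mathcal D_K$ be the equivariant part of $((x_j+\bar x_j)^K)_j$. Then
\begin{equation}\label{eq:dissip}
 \re\langle x,\mathcal D_K(x)\rangle
 =\frac1{2P}\sum_{j,t}(2\re\zeta_j^tx_j)^{K+1}\ge c|x|^{K+1}.
\end{equation}

\begin{proposition}[Global jet realization]\label{prop:jet}
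Let $X_\nu=O(|x|^2)$, for $\nu\in[0,1]$, be equivariant of degree less than $K$,
with coefficients in $\Q[\nu]$. Let $\gamma$ be rational and $x^0\ne0$. There is
$\rho_0$ such that, for every $\eta>0$, there are $\delta\in(0,\eta)$ and an Ising
model with rational $t_e$ and $\Q$-semialgebraic $\tanh h_i(\nu)$ as follows.

For each $\nu$, BP has a unique fixed point $\tau^*$. There are a
forward-invariant set $\mathcal H$ and a map $x\colon\mathcal H\to\C^m$, with
$|x|\le\rho_0$ and $|x(\tau)|$ comparable to $|\tau-\tau^*|$, on which $T_\gamma$
acts by
\begin{equation}\label{eq:euler}
 x'=R\bigl(x+\delta(X_\nu(x)-\mathcal D_K(x)+e)\bigr),\qquad |e|\le\eta|x|^K .
\end{equation}
The set $\mathcal H$ contains every complete orbit. For each $t\in(0,1]$, all
orbits starting sufficiently near $(1-t)\tau^*$ visit a point of $\mathcal H$
with $|x-tx^0|<\eta t$.
\end{proposition}

\subsection{Marginal oscillators}

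Let $L=P+2$ and
\[
 b_j(\D)=\sum_lb_{j,l}\D^l
 =\D^P\bigl(1-\tfrac1{16}(\D+\D^{-1}-\zeta_j-\bar\zeta_j)^2\bigr).
\]
On the closed unit disc $|b_j|<1$, except at $\zeta_j^{\pm1}$, where $b_j=1$.
Choose $\psi=\Psi'$ smooth and compactly supported, with $\psi(v)=v-v^K$ near $0$
and $|\psi(v)|<|v|$ for $v\ne0$. Put $H_0(p)=\sum_j\Psi(\sum_lb_{j,l}p_{j,l})$.

\begin{lemma}\label{lem:reference}
The only complete orbit of $F_{H_0}$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:signal}, the sequence $v=b_j(\D)u_j$ satisfies $v=b_j(\D)^2\psi(v)$.
The filter has norm at most one on $\ell^2(\mathbb Z)$. For a finite interval $I$,
the sum $\sum_I(v^2-\psi(v)^2)$ is therefore at most the sum of $\psi(v)^2$ over
the $2L$ times preceding $I$. This bound is uniform, so $v(t)\to0$ as
$t\to-\infty$. Moving the left end of $I$ to $-\infty$ now gives $v=0$. Hence
$u=0$ and $z=0$.
\end{proof}

The $j$th block $A_j$ of $DF_{H_0}(0)$ has $\det(I-\D A_j)=1-b_j(\D)^2$. Thus the
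$\zeta_j^{\pm1}$ are simple eigenvalues, and the other eigenvalues lie inside the
unit circle. Let $\xi\in\C^m$ be the center coordinate, normalized so that
$p_{j,l}=\zeta_j^{-l}\xi_j+\zeta_j^l\bar\xi_j$ on the center space. Near
$\D=\bar\zeta_j$ we have $1-b_j^2\sim2P(1-\zeta_j\D)$. Taking the residue of the
response $\sum_l\D^ls_{j,l}/(1-b_j^2)$ gives
\begin{equation}\label{eq:center}
 \xi_j(0,s)=\frac{\zeta_j}{2P}\sum_l\zeta_j^{-l}s_{j,l}.
\end{equation}
This map is onto, since no $\zeta_j$ is real. Combine the stable subspace with
$E$ into a space $W$. In an adapted norm, $S_0=(F_{H_0},A)$ has linear part
$R\oplus A_W$ with $\|A_W\|\le\theta_2<1$.

For $S$ close to $S_0$ in $C^{K+2}$ we seek polynomial maps
$\Phi\colon\C^m\to\C^m\times W$ and $Y\colon\C^m\to\C^m$ of degree at most $K$,
with $Y$ equivariant, such that
\begin{equation}\label{eq:normal}
 S(\Phi(x))=\Phi\bigl(R(x+Y(x))\bigr)+O(|x|^{K+1}).
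\end{equation}
Normalize the $\xi$-component of $\Phi$ to have equivariant part $x$. For $S_0$,
formula \eqref{eq:center} gives $Y_0=-\mathcal D_K/(2P)$, and $\Phi_0$ is the
inclusion plus terms of degree $K$. Apart from terms that raise the degree, the
linearization of \eqref{eq:normal} is
\[
 (\phi,Z)\longmapsto(R\oplus A_W)\phi-\phi\circ R-(RZ,0).
\]
On the $W$-component it is invertible because $\|A_W\|<1$. On the $\xi$-component,
$\phi$ accounts for the polynomials with zero equivariant part, and $Z$ for the
equivariant ones. So $(\Phi,Y)$ exists and is a $C^1$ function of $S$.

Let $\mathcal J(S)$ be the part of $Y$ of degree less than $K$. It lies in the
space $\mathcal Y$ of equivariant maps of degree less than $K$. Consider a
variation $\dot S$ of $S_0$ with $\dot S(0)=0$. The derivative of $\mathcal J$ is
the equivariant part of $R^{-1}\dot S_\xi(x,0)$, truncated below degree $K$.

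\subsection{Separation by frequency}

\begin{lemma}\label{lem:onto}
There is a family of potentials $H_a$, affine in $a\in\mathcal Y$ and equal to
$H_0$ at $a=0$, such that $\nabla H_a(0)=0$ and $\mathcal J(F_{H_a},A)=a+o(|a|)$.
\end{lemma}

\begin{proof}
Choose complex linear forms $x_k=\sum_le_{k,l}p_{k,l}$ with
$\sum_le_{k,l}\zeta_k^{-l}=1$ and $\sum_le_{k,l}\zeta_k^l=0$. They equal $\xi_k$ on
the center space. Perturb $H_0$ by a real polynomial $Q(x,\bar x)$, cut off away
from $p=0$. By \eqref{eq:center}, the variation of $\mathcal J$ is the equivariant
part of $(\partial Q/\partial x_k)_k/(2P)$.

The space $\mathcal Y$ is spanned by monomials $cx^\alpha\bar x^\beta$, placed in
a component $j$, that are multiplied by $\zeta_j$ under $R$. They are
nonconstant. Take $Q=2\re(cx_jx^\alpha\bar x^\beta)$. Its two terms are multiplied
by $\zeta_j^2$ and $\zeta_j^{-2}$ under $R$. Their $x_k$-derivatives contribute to
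component $k$ only if $\zeta_j^2=\zeta_k^2$ or $\zeta_j^{-2}=\zeta_k^2$,
respectively. Since $P>4m$, the first condition means $k=j$, and the second never
holds. The variation is thus $(\alpha_j+1)/(2P)$ times the given monomial, and all
backward terms vanish. Linear combinations of these perturbations give the
family.
\end{proof}

Restrict $a$ to a small rational cube about $0$. If $S_a$ approximates this family
well enough, then $|\mathcal J(S_a)-a|$ is at most half the radius of the cube.
By Brouwer's theorem, $\mathcal J(S_a)$ takes every value in the half-sized cube.
For a small rational $\varrho>0$ we can therefore solve
\begin{equation}\label{eq:target}
 \mathcal J(S_a)(x)=\delta\varrho X_\nu(x/\varrho),\qquad \delta=\varrho^{K-1}/(2P).
\end{equation}
The right side tends to zero with $\varrho$, because $\deg X_\nu<K$.

\subsection{Control of all orbits}

Write points near the fixed point $\Phi(0)$ as $\Phi(x)+(0,w)$ with $w\in W$. Fix
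$\theta_3\in(\theta_2,1)$ and a small $\eta_1$. There is $r_0$ such that, when
$(S,\Phi,Y)$ is close enough to $(S_0,\Phi_0,Y_0)$ and $|x|,|w|\le r_0$,
\begin{equation}\label{eq:local}
 |x'-R(x+Y(x))|\le\eta_1(|w|+|x|^K),\qquad
 |w'|\le(\theta_2+\eta_1)|w|+\eta_1|x|^K .
\end{equation}
Indeed, the errors at $w=0$ are $O(|x|^{K+1})$, and the $w$-derivative is close to
$(0,A_W)$. We also have $|x'|\ge|x|-2\eta_1(|x|+|w|)$, and hence
$|x'|^K\ge|x|^K-2K\eta_1(|x|^K+|w|)$. So $\Omega=|w|-|x|^K$ satisfies
\begin{equation}\label{eq:horn}
 \Omega'\le\theta_3\Omega-\tfrac12(1-\theta_3)|x|^K .
\end{equation}

We make the choices in this order: $\eta_1$, $r_0$, the cube, and $\varrho$. Then
choose $s^0$ with $\xi(0,s^0)=\varrho x^0$ and $|s^0|=O(\varrho)$, using
\eqref{eq:center}. Finally apply Proposition~\ref{prop:approx} with error much
smaller than $\varrho$, and solve \eqref{eq:target} for $S_a=T_\gamma$.

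All complete orbits lie in the chart, if the cube and the error are small enough.
Otherwise a limit would contradict Lemma~\ref{lem:reference}. Since $1$ is not an
eigenvalue of $DS_0(0)$, the fixed point $\tau^*=\Phi(0)$ is unique, and its
$(z,y)$-coordinates are $o(\varrho)$. Iterating \eqref{eq:horn} from the distant
past gives $\Omega\le0$ on complete orbits.

On $\{\Omega\le0\}$, use $x/\varrho$ as the coordinate in the proposition. Then
\eqref{eq:target} and \eqref{eq:local} give \eqref{eq:euler}. By
\eqref{eq:dissip}, there is $\rho_0>|x^0|+1$, depending only on $X$, $K$, and
$x^0$, such that $|x/\varrho|$ decreases by a definite amount whenever it exceeds
$\rho_0-1$. The quadratic term in this step is negligible because
$\delta|x/\varrho|^{K-1}\le r_0^{K-1}$. Hence
$\mathcal H=\{\Omega\le0,\ |x/\varrho|\le\rho_0\}$ is forward invariant and
contains all complete orbits. On it $|w|\le|x|^K$, which gives the comparison with
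$|\tau-\tau^*|$.

Put $\rho=t\varrho$. The point $(1-t)\tau^*$ has $x=\rho(x^0+O(\eta_1))$ and
$|w|=O(\rho)$. While $|x_n|$ remains comparable to $\rho$, \eqref{eq:horn} gives
$|w_n|\le|x_n|^K+O(\theta_3^n\rho)$. Since $Y$ has no linear part,
\[
 |x_{n+1}-Rx_n|=O(\eta_1\theta_3^n\rho+\rho^2).
\]
Thus $x_n=\rho R^n(x^0+O(\eta_1))$ for $n=O(\log(1/\rho))$. For a suitable multiple
$n$ of $P$ of this size, \eqref{eq:horn} gives $\Omega_n<0$. These conclusions are
strict, so they hold for nearby initial points.

It remains to choose $a$ semialgebraically. The argument used only
\eqref{eq:normal}, \eqref{eq:target}, and an open closeness condition on
$(\Phi,Y)$. The solutions found above lie in a compact subset of that open set, so
we can replace it by a finite union of rational boxes in message coordinates. The
map $T_\gamma$ is rational in $(a,\tau)$ with rational coefficients, and $R$ is
algebraic. The admissible tuples $(\nu,a,\Phi,Y)$ therefore form a
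$\Q$-semialgebraic set. Semialgebraic choice completes the proof of
Proposition~\ref{prop:jet}.

\section{The convergence region}\label{sec:region}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, there is an
integer polynomial $Q(k_1,\dots,k_\ell)$ such that $n\in\mathcal S$ exactly when
$Q$ has an integer zero with $k_1=n$. Let $d\ge1$ bound its degree, and let
$Q^h(f_0,\dots,f_\ell)$ be its homogenization of degree $d$. Put $\nu=1/n$.
Estimates are uniform in $n\notin\mathcal S$. For $n\in\mathcal S$, constants and
the meaning of ``small $\eps$'' may depend on $n$, but exponents do not.

\subsection{A search on a torus}

Let $\alpha=(\varphi_0,\dots,\varphi_{\ell+1},\vartheta_0,\dots,\vartheta_\ell)$ be
a point of the torus of dimension $m=2\ell+3$.

\begin{lemma}\label{lem:torus}
There are integers $M,B$, a vector field $F$, and a function $G$ with $|G|\le1$ as
follows. Both $F$ and $G$ are rational over $\Q$ in $\nu$, $\eps$, and the sines
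and cosines of $\alpha$. They have a common denominator $Z$ that is bounded below
by a fixed power of $\eps$. For each $n$ there is a smooth $U(\eps,\alpha)$, with
derivatives of order at most two of size $O(\eps^{-B})$, such that for small $\eps$
\[
 G+F\cdot\nabla_\alpha U\le-\eps^{M-1}\quad(n\notin\mathcal S),\qquad
 G+F\cdot\nabla_\alpha U\ge\eps^{M-1}\quad(n\in\mathcal S).
\]
\end{lemma}

\begin{proof}
For $0\le j\le\ell$ put $f_j=\eps^{-1}\sin\varphi_j$ and $e_j=\vartheta_j-f_j$.
Define
\[
 \Sigma=\sum_j\sin^2e_j,\qquad
 \Gamma=Q^h(f)^2+(\nu f_1-f_0)^2+(f_0-3-\sin\varphi_{\ell+1})^2
 +\sum_j\sin^2\vartheta_j .
\]
Put $a=2d+2$, $b=a+2$, $c=b+(b+1)(\ell+1)$, $M=c+2$, and $g=\eps^{M-1}$. Let
\[
 \Theta=\Bigl(\frac{\eps^{a+1}}{\eps^{a+1}+\Gamma}\Bigr)^M,\qquad G=\Theta-3g .
\]

Suppose that $\Gamma+\Sigma\le\eps^a$. Then $f_j=\pi k_j+O(\eps^{d+1})$ for
integers $|k_j|\le1/\eps$, and the third term of $\Gamma$ forces $k_0=1$. The first
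term gives $Q(k)=O(\eps^2)$, so $Q(k)=0$. The second gives $k_1/n=1+O(\eps^{d+1})$.
Hence $n\le2/\eps$ and $k_1=n$, so $n\in\mathcal S$. For $n\notin\mathcal S$ we thus
have either $\Sigma\ge\eps^{a+2}$ or $\Theta\le(2\eps)^M$. In both cases
\begin{equation}\label{eq:no}
 \Theta-\eps^{-a-2}\Sigma\le g .
\end{equation}

For $n\in\mathcal S$, fix a zero $k$ and put $k_0=1$. Define $\varphi^*$ by
$\varphi_j^*=\arcsin(\eps\pi k_j)$ and $\varphi_{\ell+1}^*=\arcsin(\pi-3)$. Let
$0\le\chi(\varphi)\le1$ be a rescaled bump that equals $1$ within $\eps^b/2$ of
$\varphi^*$ and vanishes beyond $\eps^b$, in the supremum norm. On its support
$\Gamma\le2\Sigma+O(\eps^{2a+2})$. So everywhere
\begin{equation}\label{eq:yes}
 \Theta+\eps^{-a-2}\Sigma\ge2^{-M}\chi .
\end{equation}

With $\mu=\eps^{M+a+4}$ and $\Lambda(\varphi)=\eps^4/(\eps^4+\sin^2\varphi)$, define
$F$ by
\[
 \dot\varphi_j=\omega_j:=\eps^{(b+1)j},\qquad
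 \dot\vartheta_j=\omega_j\bigl(\eps^{-1}\cos\varphi_j
 -\mu\Lambda(\varphi_j)\sin\vartheta_j\bigr).
\]
Dropping the index, we have $de/d\varphi=-\mu\Lambda\sin(e+f)$. The mean of
$\Lambda\sin f$ over $\varphi$ is zero by symmetry. The mean of $\Lambda$ is
$\eps^2/\sqrt{1+\eps^4}$, and $\Lambda(1-\cos f)\le\eps^2/2$. So the mean $\lambda$
of $\Lambda\cos f$ is at least $\eps^2/4$. The function
\[
 W(\varphi,e)=-\cos e+\mu\int_0^\varphi
 \bigl[\Lambda(s)\sin e\,\sin(e+f(s))-\lambda\sin^2e\bigr]\,ds
\]
is periodic in both variables. Along the flow,
$dW/d\varphi=-\mu\lambda\sin^2e+O(\mu^2)$. Hence
$U_0=4\eps^{-a-4}\mu^{-1}\sum_{j\le\ell}\omega_j^{-1}W(\varphi_j,e_j)$ satisfies
\[
 F\cdot\nabla U_0\le-\eps^{-a-2}\Sigma+g .
\]
For $n\notin\mathcal S$ take $U=U_0$ and use \eqref{eq:no}.

For $n\in\mathcal S$, follow the linear flow from any point. Wait until
$\varphi_{\ell+1}=\varphi^*_{\ell+1}$, then until $\varphi_\ell=\varphi_\ell^*$, and
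so on down to $\varphi_0$. This takes time at most $7/\omega_{\ell+1}$. The later
waits move an adjusted coordinate by $O(\eps^{b+1})$. After that, $\chi=1$ for a time
at least $\eps^b/4$. So the average $\bar\chi$ of $\chi$ over the time
$t_0=8/\omega_{\ell+1}$ is at least $\eps^c/32$. The function
$U_1=\int_0^{t_0}(1-t/t_0)\chi(\varphi+t\omega)\,dt$ has
$F\cdot\nabla U_1=\bar\chi-\chi$. For $U=2^{-M}U_1-U_0$, \eqref{eq:yes} gives
\[
 G+F\cdot\nabla U\ge2^{-M}\bar\chi-4g\ge g .
\]
The derivatives of $U$ are bounded by fixed powers of $1/\eps$. For $Z$ take
$(\eps^{a+1}+\Gamma)^M\prod_{j\le\ell}(\eps^4+\sin^2\varphi_j)$ times a power of
$\eps$.
\end{proof}

\subsection{A polynomial vector field}

For $x\in\C^m\setminus\{0\}$ put
\[
 \eps=|x|^2/m,\qquad \rho_j=|x_j|^2/\eps,\qquad
 q=\frac1m\sum_j(\rho_j-1)^2,\qquad \alpha_j=P\arg x_j .
\]
These are invariant under $R$. Let $q_0=1/(64m)$. A hat denotes the substitution
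of $x_j^P/\eps^{P/2}$ for $e^{i\alpha_j}$ in a trigonometric polynomial. It changes
the value by $O(\sqrt q)$. Put $B'=B+M$. For a large integer $N$, the field
\[
 X_\nu(x)_j=x_j\Bigl[\eps-|x_j|^2+\tfrac12\eps^{N+B'}\widehat{ZG}
 +\tfrac iP\eps^N\widehat{ZF_j}\Bigr]
\]
is polynomial and equivariant, with coefficients in $\Q[\nu]$. Along its flow,
\begin{equation}\label{eq:flow}
 \dot\eps/\eps=-2\eps q+\eps^{N+B'}\widehat{ZG},\qquad
 \dot\alpha=\eps^N\widehat{ZF},\qquad
 \dot\rho_j=2\eps\rho_j(1-\rho_j+q).
\end{equation}
When $q\le q_0$ we have $\rho_j\ge7/8$, and so
\begin{equation}\label{eq:cone}
 \dot q=4\eps\Bigl(q^2-\frac1m\sum_j\rho_j(\rho_j-1)^2\Bigr)\le-3\eps q .
\end{equation}

Suppose that $Z\ge\eps^z$, and put $N'=N+B'+M+z$. Take $N$ large enough that
$2N-1\ge N'$. The function $\tilde U=\eps^{B'}U$ is $O(\eps^M)$, together with two
derivatives in $(\log\eps,\alpha)$. For $q\le q_0$, \eqref{eq:flow} gives
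\[
 \frac d{dt}(\log\eps+\tilde U)=-(2+o(1))\eps q
 +\eps^{N+B'}Z\bigl(G+F\cdot\nabla U+O(\eps^M)\bigr)+O(\eps^N\sqrt q).
\]
The last term is at most $\eps q/2+O(\eps^{2N-1})$ in absolute value. By
Lemma~\ref{lem:torus}, the middle term has absolute value at least
$\frac12\eps^{N'-1}$, and its sign records whether $n\in\mathcal S$.

For $n\notin\mathcal S$, let $V=\log\eps+\chi_1(q)\tilde U$, where the cutoff
$\chi_1$ equals $1$ on $[0,q_0]$ and vanishes beyond $2q_0$. When $q\ge q_0$ we have
$\dot V=-2\eps q+O(\eps^2)$. For $n\in\mathcal S$, let $V=\log\eps+\tilde U-2q$ on
$q\le2q_0$, and use \eqref{eq:cone}. For small $x\ne0$ we obtain
\begin{equation}\label{eq:lyap}
 \dot V\le-(\eps q+\eps^{N'})\quad(n\notin\mathcal S),\qquad
 \dot V\ge\eps q+\eps^{N'}\quad(n\in\mathcal S,\ q\le q_0).
\end{equation}
In both cases $V-\log\eps$ is bounded, $|\nabla V|=O(|x|^{-1})$, and
$|\nabla^2V|=O(|x|^{-2})$. In the first case $\nabla V=2x/|x|^2+O(\eps/|x|)$. Also
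\begin{equation}\label{eq:second}
 |X_\nu|^2/|x|^2=O(\eps^2q+\eps^{2N})=O(\eps)(\eps q+\eps^{N'}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:C}}

Choose an odd $K>\max(\deg X_\nu,\,2N'+1,\,5)$. Then choose a small rational $r_1>0$,
independent of $n$, and put $\sigma=r_1^{K-4}$. Apply Proposition~\ref{prop:jet} to
$\sigma X_\nu$, with $x^0=r_1(1,\dots,1)/(2\sqrt m)$ and sufficiently small $\eta$.
On $\mathcal H$,
\[
 x'=R\bigl(x+\delta(\sigma X_\nu+\mathcal E)\bigr),\qquad
 |\mathcal E|\le C|x|^K,\qquad \re\langle x,\mathcal E\rangle\le-c|x|^{K+1},
\]
where $c,C>0$ depend only on $m$ and $K$.

By \eqref{eq:flow}, $\re\langle x,X_\nu\rangle\le C'(|x|^6+|x|^K)$ for all $x$. For
$|x|\ge r_1/2$, multiplying this bound by $\sigma$ gives $O(r_1)|x|^{K+1}$. So $|x|$
decreases by a definite amount on $r_1/2\le|x|\le\rho_0$. As $\delta$ is small, the
ball $|x|\le r_1$ is forward invariant and contains every complete orbit.

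Let $n\notin\mathcal S$. In this ball $\nabla V\cdot\mathcal E\le-c|x|^{K-1}$. Taylor's
formula, \eqref{eq:lyap}, and \eqref{eq:second} give
\[
 V(x')-V(x)\le-\tfrac12c\delta|x|^{K-1}.
\]
Consider a complete orbit that passes through some $x\ne0$. Going backward, $V$
increases, so $|x|$ stays bounded below. Then $V$ tends to infinity, which is
impossible in the ball. Thus $\tau^*$ is the only complete orbit. Every compact set of
messages lies in a compact forward-invariant box. The intersection of the forward
images of that box is a union of complete orbits, so these images shrink to $\tau^*$.
This gives global convergence and stability.

Let $n\in\mathcal S$. In the ball,
$|\nabla q\cdot\mathcal E|=O(|x|^{K-1})=O(r_1\sigma\eps)$, uniformly in $n$. By
\eqref{eq:cone}, $q$ decreases when $q_0/2\le q\le q_0$. All its increments are small,
so the cone $\mathcal C=\{0<|x|\le r_1,\ q\le q_0\}$ is forward invariant. Since
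$K-1>2N'$, we have $\nabla V\cdot\mathcal E=o(\eps^{N'})$. So there is $r(n)>0$ such
that
\[
 V(x')-V(x)\ge\tfrac12\delta\sigma\eps^{N'}
 \qquad(x\in\mathcal C,\ |x|\le r(n)).
\]
An orbit that stayed in this smaller region would have $|x|$ bounded below and
$V\to\infty$. Hence every orbit in $\mathcal C$ has $\limsup|x|\ge r(n)$.

By Proposition~\ref{prop:jet}, all orbits starting near $(1-t)\tau^*$ enter
$\mathcal C$. They do not converge, because $\tau^*$ is the only fixed point. Taking
$t=1$ gives a neighborhood of the uniform messages. Letting $t\to0$ gives
instability. \qed

\subsection{Ferromagnets}

Replace each vertex $i$ by two vertices $(i,\pm)$ with fields $\pm h_i$. Join $(i,s)$
to $(j,s\operatorname{sgn}J_{ij})$ with coupling $|J_{ij}|$. Consider the subspace on
which the message into $(j,s)$ is $s\tau_{i\to j}$. It is invariant, it contains the
uniform messages, and BP acts on it as on the original model. Thus the invariant balls
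of Theorem~\ref{thm:A} also occur in ferromagnets, although they need not attract
there. Convergence from uniform messages is undecidable on a fixed ferromagnet with
fields of both signs. With fields of one sign, that orbit is monotone and always
converges.

\section{Scope of the results}

The theorems concern the parallel schedule, and the damping factor is fixed before the
model is built. The graphs are large and have vertices of high degree. We give no bound
on their size and make no claim about random models. The conclusions of
Theorem~\ref{thm:A} and of Theorem~\ref{thm:B}(1) are open, so they hold for rational
weights. Theorem~\ref{thm:C} uses exactly tuned algebraic fields at a nonhyperbolic
fixed point. We do not prove it for rational fields.

\end{document}
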